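\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\slsh}[1]{{#1}\!\!\!/}
\newcommand{\Dsl}{D\!\!\!\!/\,}

\begin{document}
\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\begin{center}
{\Large\bf Lorentz Violation in Extra Dimensions and the\\[4pt]
Fate of the Lightest Kaluza-Klein Particle}
\end{center}
\vspace*{0.5cm}

\begin{abstract}
Operators that break Lorentz invariance in 5d but not in 4d can violate the
Kaluza-Klein (KK) parity of Universal Extra Dimensions, and they have been argued
to make the lightest KK particle (LKP) decay to fermion pairs. We study the most
general bulk action of this kind at lowest dimension, with arbitrary flavor
structure, and find necessary and sufficient conditions for KK-parity to survive.
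The action has 91 real coefficients that are odd under reflection of the extra
dimension. Apart from a discrete set of large resonant values, the KK hypercharge
boson decays at tree level unless these coefficients lie in the five-parameter
family generated by hypercharge, baryon number and the lepton flavors. We then show
that the flavor-diagonal model studied previously is invariant under the product of
CP and KK-parity. This symmetry makes the published two-body width vanish
identically and forbids the corresponding couplings at every loop order. The LKP
decays instead to a fermion pair and a Higgs or longitudinal gauge boson. We obtain
the leading-order width in closed form, exactly in the Lorentz violating
coefficients, and derive the bounds that they must obey if the LKP is the dark
matter.
\end{abstract}
\end{titlepage}

\section{Introduction}

In models with Universal Extra Dimensions (UED)~\cite{UED} all Standard Model (SM)
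fields propagate on the orbifold $S^1/Z_2$ of radius $R$. Reflection about the
midpoint of this space, known as KK-parity, makes the lightest Kaluza-Klein particle
(LKP) stable. The LKP is usually the first excitation $B_1$ of the hypercharge boson,
and it is a good dark matter candidate~\cite{DM}. Experiment, however, requires
Lorentz invariance (LI) only in the four large dimensions. It is therefore important
to know what happens to the LKP when the bulk action respects nothing more.

This question was raised by Rizzo~\cite{Rizzo}, who adapted the SM Extension of
Colladay and Kosteleck\'y~\cite{CK} to UED. He found that Lorentz violation (LV)
rescales the individual KK towers, and that the 5d analogs of the CPT-odd operators
can be traded for a position-dependent phase in the Yukawa couplings. This phase
breaks KK-parity, and he estimated the LKP lifetime from the decay to a fermion pair.
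Subsequent work on LV in extra dimensions has dealt with KK spectra and
gravity~\cite{CT} and with warped backgrounds~\cite{warp}. KK-parity violation has
also been obtained from a localized Higgs field~\cite{MN}, from asymmetric boundary
terms~\cite{brane}, and from curvature or bulk masses~\cite{OY,flat}. The LKP decays
considered in these models are also two-body decays. To our knowledge no general
criterion for the stability of the LKP in the presence of LV has been given, and the
decay calculation of Ref.~\cite{Rizzo} has not been revisited.

We address both points and find the following.
($i$) The operator list of Ref.~\cite{Rizzo} can be completed, with arbitrary flavor
structure, and KK-parity survives if and only if the reflection-odd coefficients
generate a continuous symmetry of the rest of the action.
($ii$) The flavor-diagonal model of Ref.~\cite{Rizzo} is invariant under the product
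of CP and KK-parity. The two-body width given there is consequently zero, and the
vector and axial couplings of $B_1$ to SM fermions vanish to all orders.
($iii$) For general, non-resonant coefficients there are exactly three possibilities
at tree level: $B_1$ decays to two bodies, it decays first to three bodies, or it
does not decay. We determine when each occurs.
($iv$) The three-body width can be found in closed form without expanding in the LV
coefficients.

Section 2 gives the general action and Section 3 the conditions for KK-parity.
Section 4 describes the residual symmetry and its selection rules. In Section 5 we
classify the decays of $B_1$ and compute its lifetime. Section 6 contains our
conclusions, and the phase space integral is evaluated in the Appendix.

\section{The General Lorentz Violating Action}

We work on the interval $-\pi R/2\le y\le \pi R/2$, so that the KK reflection is
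$y\to -y$. A coefficient that is a $Z_2$-odd step function on the covering circle is
a constant on this interval. The average over $y$ is written $\av{\cdots}$ and the
action is $\int d^4x\,\av{\cal L}$, so all fields and couplings have their 4d
dimensions. Each multiplet $\Psi=Q,L,u,d,e$ has three generations and consists of
two chiral fields. The field $\psi$ contains the SM zero mode, while $\chi$ has the
opposite chirality and vanishes at the endpoints, as does $A_y$. We keep every
operator of dimension at most four that is gauge invariant and 4d Lorentz invariant,
with coefficients independent of $y$. As in Ref.~\cite{Rizzo}, we include no boundary
terms at tree level.

These operators are easily listed. A fermion bilinear that contains $\gamma^\mu$
joins equal chiralities and needs a factor $D_\mu$, which gives $\bar\psi\Dsl\psi$
and $\bar\chi\Dsl\chi$. A scalar bilinear joins opposite chiralities. Gauge
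invariance then allows $\bar\chi\psi$ and $\bar\chi D_y\psi$ within a multiplet, and
the Yukawa terms $\bar\psi_D\psi_S\Phi_f$ and $\bar\chi_D\chi_S\Phi_f$. Here $f=u,d,e$
labels the doublet-singlet pair $(D,S)$, with $\Phi_{d,e}=\Phi$ and
$\Phi_u=i\tau_2\Phi^*$. Up to total derivatives the bosonic operators are
$|D_\mu\Phi|^2$, $|D_y\Phi|^2$, $i\Phi^\dagger D_y\Phi+h.c.$, the potential,
$F_{\mu\nu}F^{\mu\nu}$, $F_{\mu y}F^\mu{}_y$ and $F_{\mu\nu}\tilde F^{\mu\nu}$.

We normalize $\psi$ and $\chi$ separately. The flavor matrix $K$ multiplying
$\bar\chi D_y\psi$ is assumed invertible, and a unitary rotation of $\chi$ makes it
Hermitian and positive. The result is
\begin{align}
{\cal L}={}&\sum_\Psi\Big[i\bar\psi\Dsl\psi+i\bar\chi\Dsl\chi
\pm\big(\bar\chi K(D_y-i\Sigma)\psi+h.c.\big)\Big]\nonumber\\
&-\sum_f\Big[\bar\psi_DY\psi_S\Phi_f+\bar\chi_D\tilde Y\chi_S\Phi_f+h.c.\Big]\nonumber\\
&+|D_\mu\Phi|^2-\kappa_\Phi|(D_y-i\Sigma_\Phi)\Phi|^2-V(\Phi^\dagger\Phi)\nonumber\\
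&+\sum_G\Big[-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12\kappa_GF_{\mu y}F^\mu{}_y
+\theta_GF_{\mu\nu}\tilde F^{\mu\nu}\Big]\,,
\label{action}
\end{align}
where the upper sign refers to doublets. The labels $\Psi$ and $f$ on the matrices
are suppressed. The matrices $\Sigma$, $Y$ and $\tilde Y$ are arbitrary complex
$3\times3$ matrices, $\Sigma_\Phi$ is real, and $\kappa_{\Phi,G}>0$. The shift of the
Higgs mass found in Ref.~\cite{Rizzo} comes from completing the square in the third
line and has been absorbed in $V$. Varying the action gives the boundary condition
$(D_y-i\Sigma_\Phi)\Phi=0$.

If we write $K\Sigma=\alpha+i\mu$ with $\alpha$ and $\mu$ Hermitian, then $\alpha$ is
the CPT-odd coefficient and $\mu$ is an ordinary bulk mass. The model of
Ref.~\cite{Rizzo} has $\mu=\theta_G=0$, $\tilde Y=Y$ and flavor-diagonal matrices,
with $K=1+k_\Psi$, $\kappa_\Phi=1+k_\Phi$ and $\kappa_G=1+\lambda_G$ in the notation
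used there. The operators $\bar\Psi\gamma^\mu\gamma_5D_\mu\Psi$ and
$i\bar\Psi D_y\Psi+h.c.$, and Yukawa couplings containing $\gamma_5$, also preserve
4d LI but are absent from that list. After normalization they are accounted for by
$K$ and by $\tilde Y\ne Y$. Independent Yukawa couplings for the two chiralities are
familiar from warped models~\cite{ATZ}.

The zero modes of the fermions and of the Higgs field are
\begin{equation}
\psi(x,y)=e^{i\Sigma y}\psi_0(x)\,,\qquad \Phi(x,y)=e^{i\Sigma_\Phi y}\Phi_0(x)\,.
\label{zero}
\end{equation}
The gauge zero modes are flat. The boson $B_1$ has profile $f_1=\sqrt2\sin(y/R)$ and
mass $M=\sqrt{\kappa_B}/R$. It is convenient to introduce two linear maps on flavor
matrices,
\begin{equation}
\cA X=X\Sigma-\Sigma^\dagger X\,,\qquad
\cB X=X\Sigma_S-\Sigma_D^\dagger X+\eta\Sigma_\Phi X\,,
\end{equation}
where $\eta=1$ for $d,e$ and $\eta=-1$ for $u$. Left and right multiplication commute.
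The density and the Yukawa coupling of the zero modes are therefore
\begin{equation}
\begin{split}
\rho(y)&=e^{-i\Sigma^\dagger y}e^{i\Sigma y}=e^{iy\cA}\,{\bf 1}\,,\\
Y(y)&=e^{-i\Sigma_D^\dagger y}\,Y\,e^{i\Sigma_Sy}e^{i\eta\Sigma_\Phi y}=e^{iy\cB}\,Y\,.
\end{split}
\label{profiles}
\end{equation}
For a single flavor with real $\Sigma$'s, $\cB$ is multiplication by the parameter
$\sigma=\Sigma_S-\Sigma_D+\eta\Sigma_\Phi$ of Ref.~\cite{Rizzo}. We will need the
elementary overlaps
\begin{equation}
\av{e^{i\sigma y}}=\frac{\sin(\pi x/2)}{\pi x/2}\,,\qquad
\av{f_1e^{i\sigma y}}=ih(x)\,,\qquad
h(x)=\frac{2\sqrt2}{\pi}\,\frac{x\cos(\pi x/2)}{1-x^2}\,,
\label{overlap}
\end{equation}
where $x=\sigma R$. Both overlaps are entire functions of $x$, so they remain valid
with $\cA$ or $\cB$ in place of $\sigma$.

\section{Influence of LV Terms: When KK-Parity Survives}

The plain reflection ${\cal P}$ sends $y\to-y$ and changes the signs of $\chi$ and
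$A_y$. Its only effect on Eq.~(\ref{action}) is to reverse the five matrices $\Sigma$
and the number $\Sigma_\Phi$, which together contain 91 real coefficients. A nonzero
$\Sigma$ need not destabilize the LKP, however, because ${\cal P}$ can be combined
with a $y$-dependent flavor transformation. We therefore consider
\begin{equation}
\psi(y)\to U(y)\psi(-y)\,,\quad \chi(y)\to-\tilde U(y)\chi(-y)\,,\quad
\Phi(y)\to u(y)\Phi(-y)\,,
\label{genP}
\end{equation}
with the gauge fields transforming as under ${\cal P}$. We call this a KK-parity if it
leaves the action and every zero mode invariant. All SM particles are then even, $B_1$
is odd, and the lightest odd state is stable.

{\it A KK-parity exists if and only if, for every $\Psi$ and $f$,}
\begin{align}
\Sigma&=\Sigma^\dagger\,, & \cB Y&=0\,,\label{C1}\\
[K,\Sigma]&=0\,, & \cB\tilde Y&=0\,.\label{C2}
\end{align}
To see this, note that invariance of the zero modes (\ref{zero}) fixes
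$U=e^{2i\Sigma y}$ and $u=e^{2i\Sigma_\Phi y}$. The 4d kinetic terms are invariant
exactly when $U$ and $\tilde U$ are unitary for all $y$, and this gives
$\Sigma=\Sigma^\dagger$. Next,
\begin{equation}
(D_y-i\Sigma)\psi(y)\to-U(y)\,\big[(D_y-i\Sigma)\psi\big](-y)\,,
\end{equation}
and similarly for $\Phi$. The Higgs terms are thus invariant, while the fermion terms
require $KU=\tilde UK$. This implies $U^\dagger K^2U=K^2$. Since $K$ is positive, $U$
commutes with $K$, so that $[K,\Sigma]=0$ and $\tilde U=U$. Finally, the Yukawa terms
are invariant exactly when $e^{2iy\cB}Y=Y$ and $e^{2iy\cB}\tilde Y=\tilde Y$ for all
$y$, which gives the two remaining conditions. Conversely, if Eqs.~(\ref{C1})
and~(\ref{C2}) hold, the same steps show that this choice of $U$, $\tilde U$ and $u$
preserves every term and every boundary condition.

The $y$-dependent phases do not introduce an anomaly. On $S^1/Z_2$ the anomaly of a
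bulk current is shared equally between the two fixed points~\cite{ACG}. Our phases
are opposite at these points, so the Jacobian involves the difference of
$\int d^4x\,F\tilde F$ between them. This vanishes because the instanton number does
not depend on $y$. As is usual in UED, all-orders statements assume that the
regulator and the counterterms respect the symmetry in question.

Equations (\ref{C1}) and (\ref{C2}) say that the $\Sigma$'s generate a continuous
symmetry of the theory in which they have been set to zero. It is well known that a
CPT-odd term coupled to a conserved current can be removed~\cite{CK}. The argument
above shows that there is no other way to retain a KK-parity.

The observed flavor structure lets us solve Eq.~(\ref{C1}) completely. When it holds,
$Y(y)=Y$ is the SM Yukawa matrix, and $\Sigma_DY=Y(\Sigma_S+\eta\Sigma_\Phi)$.
Combining this with its adjoint gives $[\Sigma_D,YY^\dagger]=0$. The quark masses are
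nondegenerate, so $\Sigma_Q$ is diagonal in both the up and the down mass bases. No
element of the CKM matrix vanishes, so $\Sigma_Q$ is a multiple of the identity.
Similarly, $\Sigma_L$ is diagonal in the charged lepton basis. The singlet matrices are
then fixed because $Y$ is invertible. Hence, for all fields including $\Phi$,
\begin{equation}
\Sigma=b_Y{\cal Y}+b_BB+b_eL_e+b_\mu L_\mu+b_\tau L_\tau\,,
\label{five}
\end{equation}
where ${\cal Y}$ is hypercharge and the five $b$'s are real. The other 86 directions
all break KK-parity.

Given Eq.~(\ref{five}), the conditions (\ref{C2}) are automatic for the quarks. They
are also automatic for the leptons if $K$ and $\tilde Y$ conserve lepton flavor.
Moreover, they follow from Eq.~(\ref{C1}) whenever $\mu=0$ and $\tilde Y=Y$, since
$\Sigma$ and $K\Sigma$ can both be Hermitian only if $[K,\Sigma]=0$. This covers the
operators of Ref.~\cite{Rizzo} with arbitrary flavor matrices.

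\section{Influence of LV Terms: A Residual Symmetry}

When KK-parity is broken, part of it can remain. Ordinary 4d CP exchanges each
operator with its Hermitian conjugate. In Eq.~(\ref{action}) it complex conjugates
$K$, $Y$ and $\tilde Y$, reverses $\theta_G$, and sends $\Sigma\to-\Sigma^*$ and
$\Sigma_\Phi\to-\Sigma_\Phi$. The unitary operator
\begin{equation}
\cS={\rm CP}\cdot{\cal P}
\end{equation}
therefore sends $\Sigma\to\Sigma^*$ and leaves $\Sigma_\Phi$ unchanged. It follows that
{\it $\cS$ is a symmetry whenever $\theta_G=0$ and $K$, $\Sigma$, $Y$ and $\tilde Y$
are real in some flavor basis, however large the $\Sigma$'s may be.} This includes
the flavor-diagonal model of Ref.~\cite{Rizzo}. The interplay of charge conjugation
with the reflection of $y$ is known from studies of CP violation in 5d~\cite{CP5},
but we have not seen it applied to LKP decay.

The profiles (\ref{zero}), including that of the Higgs vacuum expectation value $v$,
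are unchanged by complex conjugation followed by $y\to-y$. Thus $\cS$ is unbroken and
acts on SM particles as ordinary CP. On a gauge boson of level $n$ it acts as
$(-1)^n{\rm CP}$. This has four consequences, each valid to all orders of perturbation
theory.

First, a flavor-diagonal bulk mass corresponds to imaginary $\Sigma$ and is odd under
$\cS$, so it is not generated by loops. Second, the Yukawa phases induce no electric
dipole moments for SM particles, although CP itself is broken. Third, the transverse
two-point function of neutral gauge bosons of levels $m$ and $n$ is multiplied by
$(-1)^{m+n}$ under $\cS$. The loop-induced mixing between even and odd levels
anticipated in Ref.~\cite{Rizzo} is therefore absent for these fields.

Fourth, consider the on-shell vertex of a neutral level-one boson of momentum $q$ with
a SM fermion and its antiparticle,
\begin{equation}
\epsilon_\mu\,\bar u\Big[\gamma^\mu(F_V+F_A\gamma_5)
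+\sigma^{\mu\nu}q_\nu(iF_M+F_E\gamma_5)\Big]v\,.
\end{equation}
For a photon the first three terms are CP-even and the last is CP-odd. The extra sign
at level one reverses this assignment, so
\begin{equation}
F_V=F_A=F_M=0\,.
\label{FF}
\end{equation}
Only the electric dipole term can survive. It does not arise at tree level, and it
needs electroweak symmetry breaking because it flips chirality.

For $v=0$ we can go further. The only two-body states available to $B_1$ are fermion
pairs, $\Phi\Phi^\dagger$, and singlet pairs of gauge bosons. The last are excluded by
the Landau-Yang theorem~\cite{LY}. The $\Phi\Phi^\dagger$ amplitude has the single
CP-even structure $\epsilon\cdot(p-p')$ and is excluded by $\cS$. For fermions, $\cS$
requires the matrix of couplings to be antisymmetric in flavor. In the flavor-diagonal
model $B_1$ thus has no two-body decay at any loop order when $v=0$.

It is instructive to check Eq.~(\ref{FF}) directly at tree level, for one flavor and
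to all orders in $v$. Let $\tilde Y=Y$ be real and $m=Yv/\sqrt2$. After the phases
$e^{i\Sigma y}$ are removed from the fields, the mass terms read
\begin{equation}
-(\bar\psi_D,\bar\chi_S)\,{\cal D}\begin{pmatrix}\chi_D\\ \psi_S\end{pmatrix}+h.c.\,,
\qquad
{\cal D}=\begin{pmatrix}K_D\partial_y& me^{i\sigma y}\\
me^{-i\sigma y}&K_S\partial_y\end{pmatrix}.
\end{equation}
Define the antiunitary map $(TF)(y)=\tau_3F^*(-y)$. It preserves the boundary
conditions and satisfies $T{\cal D}=-{\cal D}T$, so it commutes with
${\cal D}{\cal D}^\dagger$ and ${\cal D}^\dagger{\cal D}$. For $m=0$ the lowest mass
is zero and simple, and the next is $\min(K_D,K_S)/R$. The mass term is a perturbation
of norm $|m|$, so the lowest level remains simple if $|m|<\min(K_D,K_S)/2R$. Its
wavefunctions are then eigenfunctions of $T$, and the squared modulus of each component
is even in $y$. The overlaps with $f_1$ vanish, as required. The bosonic action is
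reflection invariant once the phase of $\Phi$ is removed, so there are no bosonic
two-body decays at tree level either.

We can now compare with Ref.~\cite{Rizzo}, where the width into fermion pairs is
proportional to $({\rm Re}\,\delta_{01})^2$. The parameter $\delta_{01}$ is the ratio
of the mass term linking levels 0 and 1 to the zero-mode mass. Up to the sign
convention for $f_1$, Eq.~(\ref{overlap}) gives
\begin{equation}
\delta_{01}=\frac{\av{f_1e^{i\sigma y}}}{\av{e^{i\sigma y}}}
=i\sqrt2\;\frac{x^2\cot(\pi x/2)}{1-x^2}\,.
\label{delta}
\end{equation}
The same result follows from adding the $n=1$ and $n=-1$ terms of the expression
printed in that paper. It is purely imaginary for every real $\sigma$. The width given
there therefore vanishes identically, and the illustrative choice
$2{\rm Re}\,\delta_{01}=1$ cannot be realized.

The CKM phase breaks $\cS$, so the all-orders statements above hold only in the limit
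where this phase is switched off. The tree-level result is more robust. If $K$ and
$\Sigma$ are flavor universal and $\tilde Y=Y$, the up and down Yukawa matrices can be
diagonalized separately. The CKM matrix then appears only in charged vertices, and the
one-flavor argument applies to each quark.

\section{Influence of LV Terms: The LKP Lifetime}

We now find the decays that do occur, making no reality assumption. We suppose that
$B_1$ is the lightest massive KK state and that its mixing with $W^3_1$ is negligible,
which requires $gg'v^2\ll(\kappa_W-\kappa_B)/R^2$. We work at tree level and at
leading order in $vR$, so that the SM particles are massless.

The couplings of $B_1$ are controlled by two sets of matrices. From
Eqs.~(\ref{profiles}) and (\ref{overlap}) these are
\begin{equation}
\av{f_1\rho}=ih(R\cA)\,{\bf 1}\,,\qquad \Lambda\equiv\av{f_1Y(y)}=ih(R\cB)\,Y\,.
\end{equation}
The entire function $h(x)/x$ vanishes only at $x=\pm3,\pm5,\ldots$. We call the
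coefficients non-resonant if no eigenvalue of $R\cA$ or $R\cB$ takes one of these
values. A sufficient condition is that $R\Sigma_\Phi$ and the real parts of all
eigenvalues of the $R\Sigma$'s lie in $(-1,1)$. For non-resonant coefficients the
function $h(x)/x$ evaluated on $R\cA$ or $R\cB$ is an invertible map. Since
$\cA{\bf 1}=\Sigma-\Sigma^\dagger$, we conclude that
\begin{equation}
\av{f_1\rho}=0\iff\Sigma=\Sigma^\dagger\,,\qquad \Lambda=0\iff\cB Y=0\,.
\label{iff}
\end{equation}
These are precisely the two conditions in Eq.~(\ref{C1}). There are three cases.

{\it Case A: some $\Sigma$ is not Hermitian.} The canonically normalized zero modes
couple to $B_1$ through $G=\av\rho^{-1/2}\av{f_1\rho}\av\rho^{-1/2}\neq0$, and
\begin{equation}
\Gamma_2=\frac{g'^2M}{24\pi}\sum_\Psi d_\Psi{\cal Y}_\Psi^2\,{\rm Tr}\,G_\Psi^2>0\,,
\end{equation}
where $d_\Psi$ is the dimension of the gauge representation. For a diagonal bulk mass
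this is the familiar decay, as in Ref.~\cite{OY}. It also occurs for $\mu=0$ if
$[K,\alpha]\ne0$, because then $\Sigma-\Sigma^\dagger=[K^{-1},\alpha]$.

{\it Case B: all $\Sigma$'s are Hermitian, but some $\cB Y\ne0$.} Now $G=0$ and there
is no two-body decay. The unitary redefinitions $\psi\to e^{i\Sigma y}\psi$ and
$\Phi\to e^{i\Sigma_\Phi y}\Phi$ make all zero modes flat and replace $Y$ by $Y(y)$.
Consider the decay
\begin{equation}
B_1(q)\to D(p_1)+\bar S(p_2)+\Phi_f^\dagger(p_3)\,.
\end{equation}
We set $M=1$ and define $z_i=(q-p_i)^2$, so that $z_1+z_2+z_3=1$. The outgoing
hypercharges $c_1,c_2,c_3$ sum to zero. There are three diagrams. In each, $B_1$ turns
into one final particle and a massive KK state, and the latter decays through the
Yukawa coupling. Up to an overall phase the amplitude is
\begin{equation}
g'\epsilon_\mu\,\bar u(p_1)\Big[X_1\gamma^\mu\slsh p_3+X_2\,\slsh p_3\gamma^\mu
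+X_3(p_1+p_2-p_3)^\mu\Big]P_R\,v(p_2)\,,
\label{amp}
\end{equation}
with the flavor matrices
\begin{equation}
\begin{gathered}
X_1=c_1\sum_n\frac{\av{f_1\varphi^D_n}\av{\varphi^{D\dagger}_nY(y)}}{r^D_n-z_1}\,,\qquad
X_2=c_2\sum_n\frac{\av{Y(y)\varphi^S_n}\av{\varphi^{S\dagger}_nf_1}}{r^S_n-z_2}\,,\\
X_3=\frac{c_3\Lambda}{r_\Phi-z_3}\,.
\end{gathered}
\label{X}
\end{equation}
Here the flavor vectors $\varphi_n(y)$ are the orthonormal massive modes of $\psi$,
and each $r$ is a squared KK mass in units of $M^2$. All the $r$'s exceed one, so the
sums converge by Bessel's inequality. The mass term in the fermion propagator drops out
between the chiral projectors. As a check on the relative signs, replacing $\epsilon$
by $q$ gives a result proportional to $\sum_iz_iX_i$. This vanishes in an ordinary 4d
Yukawa theory, where $X_i\propto c_i/z_i$.

Let $J_1^\mu$, $J_2^\mu$ and $J_3^\mu$ be the three spinor structures in
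Eq.~(\ref{amp}). Their sum is $q^\mu\bar uP_Rv$, which vanishes against $\epsilon_\mu$.
The amplitude thus depends only on differences of the $X_i$, as in the theory of
radiation zeros~\cite{BKB}, and equals
$g'\epsilon\cdot[(X_1-X_3)J_1+(X_2-X_3)J_2]$. The required traces are
\begin{equation}
\begin{gathered}
J_1\cdot J_1^*=J_2\cdot J_2^*=-J_1\cdot J_2^*=-2z_1z_2\,,\\
q\cdot J_i=z_i\,\bar uP_Rv\,,\qquad |\bar uP_Rv|^2=z_3\,.
\end{gathered}
\end{equation}
Summing over polarizations with $-\eta_{\mu\nu}+q_\mu q_\nu$ gives $g'^2W$, where
\begin{equation}
W=2z_1z_2\,|X_1-X_2|^2+z_3\,\big|z_1(X_1-X_3)+z_2(X_2-X_3)\big|^2
\label{W}
\end{equation}
and $|X|^2={\rm Tr}\,X^\dagger X$. The phase space factor is $M\,dz_1dz_2/256\pi^3$.
We average over three polarizations, and sum over the $2N_c$ gauge components and the
charge conjugate state. The result is
\begin{equation}
\Gamma_3=\frac{g'^2M}{192\pi^3}\sum_fN_c\int_{z_i\ge0}dz_1\,dz_2\;W\,.
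\label{G3}
\end{equation}

Since $W$ is a sum of squares, a term in Eq.~(\ref{G3}) vanishes only if
$X_1=X_2=X_3$ throughout the Dalitz triangle. But $X_1$ depends only on $z_1$ and $X_2$
only on $z_2$, so all three would have to be constant. As $c_3\neq0$, this forces
$\Lambda=0$. By Eq.~(\ref{iff}), $\Gamma_3$ is therefore strictly positive in Case B.

{\it Case C: Eq.~(\ref{C1}) holds.} After the same redefinitions the zero modes and
$Y(y)$ are all constant. The action then has no vertex containing exactly one massive
mode. For $\psi$, $\Phi$ and $A_\mu$ this follows from orthogonality to the constant
zero modes. A single $\chi$ or $A_y$ can appear only multiplied by the $y$ derivative
of a zero mode, which vanishes. In a tree diagram with one massive external line, the
massive lines must end somewhere on just such a vertex. Hence $B_1$ has no tree-level
decay into any number of SM particles.

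Together the three cases show that {\it for non-resonant coefficients, $B_1$ decays at
tree level if and only if the $\Sigma$'s lie outside the family (\ref{five}).} Inside
this family it is stable to all orders whenever Eq.~(\ref{C2}) holds, and in particular
for all the operators of Ref.~\cite{Rizzo}. Two special situations remain: the
resonant points, and Case C with lepton flavor violation in $K$ or $\tilde Y$ that
spoils Eq.~(\ref{C2}). KK-parity is broken in both, and we have not computed the
higher-order decays that may result.

The width in Case B becomes fully explicit when $[K,\Sigma]=0$, which is automatic for
$\mu=0$. In a basis where both matrices are diagonal, $f_1$ is the profile of the first
massive mode of every fermion. Only that mode contributes to Eq.~(\ref{X}), so
$X_i=c_i\Lambda/(r_i-z_i)$ for each flavor entry, and
\begin{equation}
\boxed{\;\Gamma_3=\frac{g'^2M}{192\pi^3}\sum_fN_c\sum_{j,k}|Y_{jk}|^2\,
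h(\sigma_{jk}R)^2\,I_f\Big(\frac{K_{D,j}^2}{\kappa_B},\frac{K_{S,k}^2}{\kappa_B},
\frac{\kappa_\Phi}{\kappa_B}\Big)\;}
\label{main}
\end{equation}
with $\sigma_{jk}=\Sigma_{S,k}-\Sigma_{D,j}+\eta\Sigma_\Phi$. The positive function
$I_f(r_1,r_2,r_3)$ is the integral of Eq.~(\ref{W}) with $X_i=c_i/(r_i-z_i)$, and it is
given in closed form in the Appendix. No expansion in $K-1$, $\kappa-1$ or $\sigma R$
has been made. The function remains finite as the spectrum becomes degenerate,
$r_i\to1$, where
\begin{equation}
I_u=\frac{\pi^2}9-\frac{23}{36}\simeq0.458\,,\quad
I_d=\frac{25}{36}-\frac{\pi^2}{18}\simeq0.146\,,\quad
I_e=\frac{\pi^2}2-\frac{15}4\simeq1.185\,.
\label{Ivals}
\end{equation}

For one flavor with SM Yukawa coupling $\lambda$ we have
$|Y|^2h^2=|\lambda|^2|\delta_{01}|^2$. The decay is thus governed by the imaginary part
of $\delta_{01}$. For small $\sigma R$,
\begin{equation}
\Gamma_3\simeq\frac{N_c\,g'^2|\lambda|^2}{24\pi^5}\,(\sigma R)^2\,I_f\,M\,.
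\end{equation}
The top quark dominates if the $\sigma$'s are comparable. By the equivalence
theorem~\cite{CG} the final states are then $t\bar th$, $t\bar tZ$ and
$t\bar bW^-+c.c.$, in the ratio $1:1:2$. There is no two-body peak at this order, and
no tree-level Drell-Yan production of $B_1$. This distinguishes LV from the asymmetric
boundary terms of Ref.~\cite{brane}.

To set the scale we take $M=1.5$ TeV, $g'^2=0.13$, $\lambda_t=0.85$ and
$\lambda_e=2.9\times10^{-6}$, together with Eq.~(\ref{Ivals}). The partial lifetimes
are
\begin{equation}
\tau_t\simeq\frac{2.5\times10^{-23}\ {\rm s}}{(\sigma_tR)^2}\,,\qquad
\tau_e\simeq\frac{2.5\times10^{-12}\ {\rm s}}{(\sigma_eR)^2}\,,
\end{equation}
and they scale as $1/MI_f$. If $B_1$ is the dark matter and its lifetime must exceed
$\tau_0$, then
\begin{equation}
|\sigma_tR|\lesssim5\times10^{-25}\Big(\frac{10^{26}\,{\rm s}}{\tau_0}\Big)^{1/2},\qquad
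|\sigma_eR|\lesssim1.6\times10^{-19}\Big(\frac{10^{26}\,{\rm s}}{\tau_0}\Big)^{1/2}.
\end{equation}
The terms in Eq.~(\ref{main}) are all non-negative, so these bounds cannot be evaded by
a cancellation between flavors. The age of the universe alone gives
$|\sigma_tR|\lesssim8\times10^{-21}$. Even a Planck-suppressed value,
$\sigma_tR\sim1/R\overline M_{Pl}\simeq6\times10^{-16}$, is too large. Gamma-ray
searches probe lifetimes of $10^{26}$ s and beyond~\cite{gamma}, although their limits
would have to be recast for the three-body spectrum of Eq.~(\ref{W}).

\section{Summary and Conclusions}

We have studied the stability of the LKP for the general lowest-dimension bulk action
of 5d UED that preserves 4d LI. A KK-parity exists exactly when the reflection-odd
coefficients generate a continuous symmetry of the remaining terms. With the observed
masses and mixings, this leaves five of the 91 coefficients free. Any other
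non-resonant choice makes $B_1$ decay at tree level. The decay is to two bodies if some
$\Sigma$ is not Hermitian, and to three bodies otherwise.

The conclusion of Ref.~\cite{Rizzo} that LV generically destabilizes the LKP is thus
confirmed, but the decay proposed there does not occur. The CPT-odd operators break
KK-parity and CP while preserving their product, and in the flavor-diagonal model this
removes the vector and axial couplings of $B_1$ to SM fermions at every order. The
leading decay is to a fermion pair and a Higgs or longitudinal gauge boson, with the
width given in Eq.~(\ref{main}). A level-one gauge boson that decays in this way, with
no accompanying two-body resonance, would point to a CP-odd source of KK-parity
violation such as LV in the bulk.

\section*{Appendix: The Phase Space Integral}

Here we evaluate $I_f$. The charges $(c_1,c_2,c_3)$ are $(\frac16,-\frac23,\frac12)$
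for $u$, $(\frac16,\frac13,-\frac12)$ for $d$, and $(-\frac12,1,-\frac12)$ for $e$.
Expanding Eq.~(\ref{W}) for real $X_i$ gives
\begin{align}
W={}&\sum_{i=1,2}\Big[(2z_1z_2+z_3z_i^2)X_i^2-2z_iz_3(1-z_3)X_iX_3\Big]\nonumber\\
&+z_3(1-z_3)^2X_3^2-2z_1z_2(1+z_1+z_2)X_1X_2\,.
\end{align}
Let $\ell(r)=\ln[r/(r-1)]$. The single integrals that we need are
\begin{align}
F(r)&=\int_0^1\!dz\,\frac{(z+z^2/2)(1-z)^2}{(r-z)^2}
=2r^2+r-\frac73-(2r^3-3r+1)\ell\,,\nonumber\\
F_\Phi(r)&=\int_0^1\!dz\,\frac{z(1-z)^3}{(r-z)^2}
=(r-1)^2(4r-1)\ell-4r^2+7r-\frac{17}6\,,\nonumber\\
a(r)&=\int_0^1\!dz\,\frac{1-z}{r-z}=1-(r-1)\ell\,,\nonumber\\
b(r)&=\int_0^1\!dz\,\frac{z(1-z)^2}{r-z}=r(r-1)^2\ell-r^2+\frac32r-\frac13\,.
\end{align}
The squared terms in $W$ give $F$ and $F_\Phi$ directly. For the interference terms we
define, over the triangle $z,z'\ge0$, $z+z'\le1$,
\begin{equation}
H(r,r')=\int\frac{zz'\,dz\,dz'}{(r-z)(r'-z')}=rr'J(r,r')-ra(r)-r'a(r')+\frac12\,,
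\end{equation}
where $J$ is the same integral without the factor $zz'$. We integrate over $z'$ and
substitute $t=(r-z)/\Delta$, with $\Delta=r+r'-1$, to find
\begin{equation}
J(r,r')=\ell(r)\ln\frac{r'}\Delta+{\rm Li}_2\Big(\frac r\Delta\Big)
-{\rm Li}_2\Big(\frac{r-1}\Delta\Big)\,.
\end{equation}
In the interference terms we write
$1+z_1+z_2=(1+r_1+r_2)-(r_1-z_1)-(r_2-z_2)$ and $1-z_3=(1-r_3)+(r_3-z_3)$. Since
$\int dz\,dz'\,zz'/(r-z)=b(r)/2$, we arrive at
\begin{align}
I_f={}&c_1^2F(r_1)+c_2^2F(r_2)+c_3^2F_\Phi(r_3)\nonumber\\
&+c_1c_2\big[b(r_1)+b(r_2)-2(1+r_1+r_2)H(r_1,r_2)\big]\nonumber\\
&+\sum_{i=1,2}c_ic_3\big[2(r_3-1)H(r_i,r_3)-b(r_i)\big]\,.
\end{align}
As all $r_i\to1$ we have $F\to2/3$, $F_\Phi\to1/6$, $b\to1/6$ and $H\to\pi^2/6-3/2$.
Using $c_1+c_2=-c_3$,
\begin{equation}
I_f(1,1,1)=\frac23(c_1^2+c_2^2)+\frac13c_3^2-\Big(\pi^2-\frac{28}3\Big)c_1c_2\,,
\end{equation}
which yields Eq.~(\ref{Ivals}). Heavier intermediate states reduce the width; for
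example, $I_u(2,2,2)\simeq0.036$.

\end{document}
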